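\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,booktabs,tabularx,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}[section]

\newcommand{\WMatch}{\textsc{Maximum-Weight Matching}\xspace}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\opt}{opt}

\title{Data Reduction for Maximum-Weight Matching:\\ A Simpler Proof and a Smaller Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koana, Korenwein, Nichterlein, Niedermeier, and Zschoche showed that an instance of \WMatch with feedback edge number~$k$ can be reduced in linear time to an equivalent one with at most $13k$~vertices and $17k$~edges.
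We give a short, self-contained proof of their theorem, which also lowers the bounds to $5k$~vertices and $6k$~edges.
One exchange argument shows that the weights around any two adjacent degree-two vertices can be adjusted so that a known folding operation removes both.
Hence long paths and cycles need no separate treatment: two local rules suffice, each takes constant time, and they may be applied in any order.
\end{abstract}

\section{Introduction}
Matchings of maximum weight have been computable in polynomial time since the work of Edmonds~\cite{Edm65}, but no linear-time algorithm is known.
It is therefore natural to spend linear time on shrinking the input before an exact solver is called, and to ask for a guarantee on the size of what remains.
We consider this question for the following decision problem.

\begin{center}
\begin{minipage}{0.95\textwidth}
\WMatch

\smallskip
\begin{tabularx}{\textwidth}{@{}lX@{}}
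\textbf{Input:} & A simple graph~$G=(V,E)$, weights~$\omega\colon E\to\N=\{0,1,\dots\}$, and a target~$s\in\N$.\\
\textbf{Question:} & Does~$G$ have a matching of total weight at least~$s$?
\end{tabularx}
\end{minipage}
\end{center}

The guarantee is given in terms of the \emph{feedback edge number}~$k$, the least number of edges whose deletion turns~$G$ into a forest.

\paragraph{Related work.}
For unweighted matching, Karp and Sipser~\cite{KS81} gave rules that remove vertices of degree at most two.
Mertzios, Nichterlein, and Niedermeier~\cite{MNN20} used constant-time special cases of these rules to compute a kernel of size~$O(k)$ in linear time.
Koana, Korenwein, Nichterlein, Niedermeier, and Zschoche~\cite[Theorem~3.9]{KKNNZ21} obtained the weighted counterpart, with $13k$~vertices and $17k$~edges.
We know of no proof other than theirs, an earlier form of which appeared in~\cite{KNNZ18}.

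After removing the leaves, Koana et al.\ replace entire paths and cycles of degree-two vertices by gadgets.
For a path, they solve four matching problems and encode the answers in a triangle, and they verify this step with four cases in each direction.
Two lemmas of Bentert et al.~\cite{BDKNN20} serve to find and to count the paths.
As the gadgets create new cycles and new leaves, the size is then estimated through an auxiliary forest.

A local way to remove degree-two vertices is \emph{folding}, which turns a path with edge weights $a,b,c$ into one edge of weight~$a+b'$, where $b'=c-b$.
This is the graph case of the weighted edge folding of Gro{\ss}mann, Joos, Reinst\"adtler, and Schulz~\cite[Reduction~3.4]{GJRS24}.
In the line graph it is a case of the neighborhood folding of Lamm et al.~\cite{LSSWZ19} for independent sets.
However, folding requires the middle edge to be a heaviest one of the three.
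For instance, it does nothing on a path with strictly increasing weights.

\paragraph{Our contributions.}
We observe that the weight condition for folding can always be \emph{enforced}.
If the heaviest edge at a vertex~$u$ leads to~$x$ and exceeds the second heaviest by~$t$, then subtracting~$t$ from all edges at~$x$ lowers the optimum by exactly~$t$.
After two such steps, any two adjacent degree-two vertices can be folded away.
The same step handles leaves.
Since the feedback edge number never grows, a standard degree count gives $5k$~vertices and $6k$~edges (Theorem~\ref{thm:kernel}).
Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\caption{Ingredients and outcome of the two kernelizations.}
\label{tab:compare}
\centering
\smallskip
\begin{tabular}{lll}
\toprule
 & Koana et al.~\cite{KKNNZ21} & this work\\
\midrule
data reduction rules & four, in three phases & two, in any order\\
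solver for paths and cycles & needed & not needed\\
gadgets with new vertices & two & none\\
lemmas taken from other work & two & none\\
bound on the final feedback edge number & $4k$ & $k$\\
vertices and edges of the kernel & $13k$ and $17k$ & $5k$ and $6k$\\
\bottomrule
\end{tabular}
\end{table}

We call the subtraction step a \emph{bid}, because the gap between the best and the second-best choice is the price increment in the auction algorithm of Bertsekas~\cite{Ber88}; see also the reduction transfer of Jonker and Volgenant~\cite{JV87}.
The exchange argument behind it is a weighted form of the one behind the rules of Karp and Sipser.
For a leaf~$u$, the step is the degree-one rule of Koana et al.~\cite[Reduction Rule~3.2]{KKNNZ21}, and the idea of postponing weight updates with one counter per vertex is also theirs~\cite[Lemma~3.2]{KKNNZ21}.
What we add is the use of bids at degree-two vertices to make folding unconditional.
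Everything that we use is proved below.

\paragraph{Notation.}
The input graph has $n$~vertices and $m$~edges.
Input and output are simple graphs, but intermediate graphs may have parallel edges (never loops).
The degree of a vertex is its number of incident edges, and two parallel edges form a cycle.
We write~$\opt(G)$ for the largest weight of a matching in the weighted graph~$G$, and set~$z^+:=\max\{z,0\}$.
Edges of weight at most zero can be dropped from a matching without loss, so raising negative weights to zero never changes the optimum.

\paragraph{Kernelization.}
A \emph{kernel} is an instance that has the same answer as the input and whose size is bounded in terms of~$k$.
As in the theorem of Koana et al., we measure size by the numbers of vertices and edges, and an addition or comparison of weights counts as one step.
An operation is \emph{correct} if it leaves~$\opt(G)-s$ unchanged; in particular, it then preserves the answer.
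We allow~$s$ to be negative in intermediate instances.

\paragraph{Structure of this work.}
Section~\ref{sec:weighted} contains the whole proof, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Maximum-Weight Matching}\label{sec:weighted}
We begin with the change of weights on which both data reduction rules rest.

\begin{definition}\label{def:bid}
Let~$x$ be a neighbor of~$u$.
Let~$\alpha$ be the largest weight of an edge joining~$u$ to~$x$, and let~$\beta$ be the largest weight of an edge joining~$u$ to another vertex ($\beta:=0$ if there is none).
Put~$t:=(\alpha-\beta)^+$.
When \emph{$u$ bids for~$x$}, the target~$s$ is decreased by~$t$, and each edge~$e$ at~$x$ receives the weight~$(\omega(e)-t)^+$.
\end{definition}

A bid increases no weight, and afterwards all edges between~$u$ and~$x$ have weight at most~$\beta$.

\begin{lemma}\label{lem:bid}
Every bid is correct.
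\end{lemma}

\begin{proof}
We may assume~$t>0$.
Let~$\omega'$ arise from~$\omega$ by subtracting~$t$ from every edge at~$x$, without raising negative values to zero.
It suffices to show that the optimum drops by~$t$ from~$\omega$ to~$\omega'$.

Let~$e$ be an edge between~$u$ and~$x$ with~$\omega(e)=\alpha$, so that~$\omega'(e)=\beta$.
Under both~$\omega$ and~$\omega'$, the edge~$e$ is a heaviest edge at~$u$ and has non-negative weight.
Thus a matching that leaves~$x$ unmatched loses no weight if we remove its edge at~$u$, if any, and insert~$e$.
Hence both optima are attained among the matchings that cover~$x$.
Each such matching is exactly~$t$ lighter under~$\omega'$ than under~$\omega$.
\end{proof}

\paragraph{Vertices with at most one neighbor.}
The first rule removes isolated vertices and leaves as in~\cite{KKNNZ21}.
We let it also remove a vertex whose only edges are two parallel ones.

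\begin{rrule}\label{rule:leaf}
Let~$u$ have degree at most two and at most one neighbor.
If~$u$ has a neighbor~$x$, then let~$u$ bid for~$x$.
Delete~$u$.
\end{rrule}

This rule is correct by Lemma~\ref{lem:bid}, since after the bid all edges at~$u$ have weight zero.

\paragraph{Adjacent vertices of degree two.}
The second rule consists of two bids followed by folding; Figure~\ref{fig:fold} shows an example.

\begin{rrule}\label{rule:fold}
Let~$u$ and~$v$ be degree-two vertices joined by exactly one edge, and let~$xu$ and~$vy$ be their other edges (possibly~$x=y$).
Let~$u$ bid for~$x$, and then let~$v$ bid for~$y$.
Denote the resulting weights of~$xu,uv,vy$ by~$a,b,c$.
Delete~$u$ and~$v$, decrease~$s$ by~$b$, and, if~$x\neq y$, add a new edge~$xy$ of weight~$(a+c-b)^+$.
\end{rrule}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.45,
  vtx/.style={circle,draw,minimum size=16pt,inner sep=1pt},
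  dot/.style={circle,fill,minimum size=4pt,inner sep=0pt}]
  \node[dot] (l0) at (0,0) {};
  \node[vtx] (x0) at (1,0) {$x$};
  \node[vtx] (u0) at (2,0) {$u$};
  \node[vtx] (v0) at (3,0) {$v$};
  \node[vtx] (y0) at (4,0) {$y$};
  \node[dot] (r0) at (5,0) {};
  \draw (l0)--node[above]{1}(x0) (x0)--node[above]{5}(u0) (u0)--node[above]{3}(v0)
        (v0)--node[above]{2}(y0) (y0)--node[above]{4}(r0);
  \node[anchor=west] at (5.4,0) {input, target $s$};

  \node[dot] (l1) at (0,-1.1) {};
  \node[vtx] (x1) at (1,-1.1) {$x$};
  \node[vtx] (u1) at (2,-1.1) {$u$};
  \node[vtx] (v1) at (3,-1.1) {$v$};
  \node[vtx] (y1) at (4,-1.1) {$y$};
  \node[dot] (r1) at (5,-1.1) {};
  \draw (l1)--node[above]{0}(x1) (x1)--node[above]{3}(u1) (u1)--node[above]{3}(v1)
        (v1)--node[above]{2}(y1) (y1)--node[above]{4}(r1);
  \node[anchor=west] at (5.4,-1.1) {after the bids, target $s-2$};

  \node[dot] (l2) at (0,-2.2) {};
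  \node[vtx] (x2) at (1,-2.2) {$x$};
  \node[vtx] (y2) at (4,-2.2) {$y$};
  \node[dot] (r2) at (5,-2.2) {};
  \draw (l2)--node[above]{0}(x2) (x2)--node[above]{2}(y2) (y2)--node[above]{4}(r2);
  \node[anchor=west] at (5.4,-2.2) {after folding, target $s-5$};
\end{tikzpicture}
\caption{One application of Reduction Rule~\ref{rule:fold}. The bid of~$u$ has~$t=2$ and that of~$v$ has~$t=0$. From top to bottom, the optima are $9$, $7$, and~$4$.}
\label{fig:fold}
\end{figure}

\begin{lemma}\label{lem:fold}
Every application of Reduction Rule~\ref{rule:fold} is correct.
\end{lemma}

\begin{proof}
Let~$G$ be the weighted graph after the two bids and let~$G'$ be the final one.
By Lemma~\ref{lem:bid}, it remains to show that~$\opt(G)=\opt(G')+b$.

As~$x,y\notin\{u,v\}$, the bids leave the weight of~$uv$ unchanged, and so they ensure~$a\le b$ and~$c\le b$.
A matching that does not contain both~$xu$ and~$vy$ contains at most one of~$xu,uv,vy$.
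It therefore loses no weight if we remove that edge, if any, and insert~$uv$.
Put~$R:=G-u-v$.
If~$x=y$, then this applies to every matching, and~$\opt(G)=\opt(R)+b=\opt(G')+b$.
If~$x\ne y$, then
\[
\opt(G)-b=\max\{\opt(R),\ \opt(R-x-y)+a+c-b\}=\opt(G'),
\]
where the second equality distinguishes whether a matching of~$G'$ uses the new edge.
\end{proof}

\begin{lemma}\label{lem:time}
In~$O(n+m)$ total time, one can apply Reduction Rules~\ref{rule:leaf} and~\ref{rule:fold} until neither is applicable.
\end{lemma}

\begin{proof}
We keep the graph in doubly linked incidence lists and represent the weights implicitly.
Each vertex~$x$ has a price~$p(x)$, initially zero, and each edge~$e=xy$ stores a number~$w(e)$, initially its weight, such that
\[
\omega(e)=\bigl(w(e)-p(x)-p(y)\bigr)^+ .
\]
Since~$(z^+-t)^+=(z-t)^+$ for~$t\ge0$, a bid for~$x$ updates all weights by adding~$t$ to~$p(x)$.
A new edge~$xy$ of weight~$d$ stores~$d+p(x)+p(y)$.
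(By Lemma~\ref{lem:bid}, the prices sum to at most the optimum of the input, so the stored numbers stay small.)
Only vertices of degree at most two bid or are deleted.
Hence in constant time we can test whether some application of a rule would delete a given vertex, and carry out one if so.

Put all vertices on a stack.
While the stack is not empty, pop a vertex.
If it still exists and a rule can delete it, then apply that rule and push~$x$ and~$y$, as far as the rule defines them.
Applicability depends only on which edges are incident with the vertices to be deleted, and~$x$ and~$y$ are the only surviving vertices that gain or lose an edge.
Thus, whenever a rule can delete a vertex or a pair, that vertex or a member of that pair is on the stack.
So no rule applies once the stack is empty.
An application pushes at most as many vertices as it deletes, so there are at most~$2n$ iterations.
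\end{proof}

It remains to count what is left.

\begin{theorem}\label{thm:kernel}
Given an instance of \WMatch with feedback edge number~$k$, one can compute in~$O(n+m)$ time an equivalent instance with at most $5k$~vertices, at most $6k$~edges, and feedback edge number at most~$k$.
\end{theorem}

\begin{proof}
Let~$H$ be the graph computed by Lemma~\ref{lem:time}, with $n'$~vertices and $m'$~edges.
Each rule only deletes vertices or undoes the subdivision of an edge, and neither change increases the feedback edge number.
Hence~$H$ consists of a forest and at most~$k$ further edges, so~$m'\le n'+k$.

As no rule applies, all degrees in~$H$ are at least two.
Moreover, no two degree-two vertices are adjacent: Reduction Rule~\ref{rule:fold} would apply if one edge joined them, and Reduction Rule~\ref{rule:leaf} if two did.
Therefore
\[
n'=\sum_{uv\in E(H)}\Bigl(\frac1{\deg(u)}+\frac1{\deg(v)}\Bigr)\le\Bigl(\frac12+\frac13\Bigr)m'\le\frac56\,(n'+k).
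\]
This gives~$n'\le5k$ and~$m'\le6k$.

Finally, write out the weights, radix sort the edges by their endpoints, keep one heaviest edge from each class of parallel edges, and replace~$s$ by~$s^+$.
This takes linear time, preserves the answer and the three bounds, and yields a simple graph with weights and target in~$\N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
With bids, the weighted kernel is obtained by the same kind of local steps as the unweighted one.
The rules need to know neither~$k$ nor~$s$.
For these two rules the factors $5$ and~$6$ are best possible: subdividing each edge of a connected cubic graph once gives a graph with $5(k-1)$~vertices and $6(k-1)$~edges to which neither applies.

\paragraph{Future research.}
In the unweighted case, fewer than~$2k$ vertices can be reached in linear time~\cite[Theorem~2.1]{KKNNZ21}.
Can one approach this bound with weights?
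Koana et al.\ also ask whether their rules, which include the deletion of all weight-zero edges, can be applied exhaustively in quasi-linear time.
Lemma~\ref{lem:time} does not settle this, as our rules do not search for such edges.
Finally, Lemma~\ref{lem:bid} holds for bidders of any degree.
We have run no experiments, and it would be interesting to learn whether bids by vertices of higher degree help on real-world graphs.

\end{document}
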